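\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\lamp}{\ZZ_2\wr\ZZ}
\newcommand{\on}{\mathtt{1}}
\newcommand{\off}{\mathtt{0}}
\newcommand{\problembox}[3]{%
 \smallskip\begin{center}\fbox{\parbox{4.3in}{%
 {\centering\scshape #1\par}\smallskip
 \textbf{Input:} #2\par\smallskip
 \textbf{Problem:} #3}}\end{center}\smallskip}

\begin{document}

\title[Vanishing of $l^2$-cohomology and Post's problem]
{Vanishing of $l^2$-cohomology and the Post correspondence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

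\begin{abstract}
We give a short proof of Grabowski's theorem that no algorithm decides
whether a matrix over the integral group ring of $(\lamp)^3$ has trivial
$l^2$-kernel, and hence that vanishing of $l^2$-Betti numbers is
undecidable. The proof writes the Post correspondence problem as a linear
recurrence. It needs only one copy of $\lamp$ and only $1\times1$ matrices,
so it settles the case of the lamplighter group itself, which Grabowski left
open. It also shows that zero-divisors in $\Z[\lamp]$ cannot be recognized
algorithmically.
\end{abstract}

\maketitle

\section{Introduction}

The $l^2$-Betti numbers of a finite connected CW-complex, which go back to
Atiyah \cite{Atiyah}, are the von Neumann dimensions of the reduced
$l^2$-cohomology groups of its universal cover; see \cite{Eckmann} or
\cite{Lueck}. Ordinary Betti numbers can be computed by linear algebra.
Grabowski \cite{Gra15} discovered that for $l^2$-Betti numbers even vanishing
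is undecidable, and that this happens for a fixed fundamental group with
decidable word problem.

Fix a finitely presented group $G$. In the problem
\emph{Trivial-$l^2$-Betti-numbers} for $G$ one is given a number $n$ and the
gluing maps of a finite CW-complex with fundamental group $G$, and is asked
whether its $n$-th $l^2$-Betti number is zero. Theorem~1 of \cite{Gra15} says
that this problem is undecidable for $G^3$ whenever $G$ contains the
lamplighter group $\lamp$. Since $G^3$ is again finitely presented and
contains $\lamp$, that theorem is a special case of the following.

\begin{theorem}\label{thm-betti}
Trivial-$l^2$-Betti-numbers is undecidable for every finitely presented group
which contains $\lamp$.
\end{theorem}

Behind it is an algebraic problem, which makes sense for any finitely
generated group $G$.

\problembox{Kernel-over-$\Z[G]$}{a square matrix $M$ over $\Z[G]$, of size $d$}
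{Is the operator $M\colon l^2(G)^d\to l^2(G)^d$ injective?}

The main result of \cite{Gra15}, Theorem~2 there, is that this problem is
undecidable for $G=(\lamp)^3$. The remarks following it single out $G=\lamp$
as the most interesting open case. Our proof covers both.

\begin{theorem}\label{thm-kernel}
Let $G$ be a finitely generated group which contains $\lamp$, for example
$\lamp$ or $(\lamp)^3$. Then Kernel-over-$\Z[G]$ is undecidable, even for
$1\times1$ matrices.
\end{theorem}

The idea is as follows. After a Fourier transform, an element of $\Z[\lamp]$
imposes a linear recurrence whose coefficients are read off a random sequence
of bits. Every finite word occurs in such a sequence, so the recurrence tries
out every candidate solution of a Post correspondence problem. We arrange that
it has a non-zero solution only where a candidate succeeds.

\begin{remarks}
\begin{enumerate}
\item The proof in \cite{Gra15} converts a Turing machine into a read-only
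machine with two heads, then into a three-tape machine which halts from every
configuration, and then into a Turing dynamical system. It concludes with a
formula for von Neumann dimensions from \cite{Gra14} and the removal of an
auxiliary finite group. We replace the first step, a textbook argument with
computation histories, by Post's theorem, which is another such argument. The
other steps are not needed. Post's theorem is the only external input to
Theorem~\ref{thm-kernel} beyond basic Hilbert space theory, and no dimension
is computed.

\item The method of \cite{Gra15} does not apply to a single copy of $\lamp$,
because a read-only machine with one head has only finite memory. A linear
recurrence does not have this limitation, since it can carry arbitrarily large
integers.

\item The ingredients are known. The Fourier picture, and its use to cut an
operator into finite pieces, appear in \cite{DS}, \cite{Austin} and
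\cite{Gra14}. The $3\times3$ matrices of Section~\ref{sec-post} are a standard
encoding which goes back to Paterson \cite{Paterson}. The closest earlier
constructions over $\lamp$ are those of Grabowski \cite{Gra16}, who realizes
families of finite weighted graphs with irregular kernel dimensions, and of Ara
and Claramunt \cite{AC}, who obtain $l^2$-Betti numbers from non-commutative
rational series. Both concern the values of $l^2$-Betti numbers; for the
computability of such values see \cite{LU}. The contribution of this note is
the reduction in Proposition~\ref{prop-main}. We know of no earlier proof of
the theorems of \cite{Gra15} other than the original one.
\end{enumerate}
\end{remarks}

The same construction applies to a third problem.

\problembox{Zero-divisors-in-$\Z[G]$}{an element $T\in\Z[G]$}
{Is there a non-zero $\xi\in\Z[G]$ with $T\xi=0$?}

It was shown in \cite{Gra15} to be undecidable for $G=(\lamp)^4$.

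\begin{corollary}\label{cor-zero}
Zero-divisors-in-$\Z[G]$ is undecidable for $G=\lamp$, and for every finitely
generated group $G$ which contains $\lamp$.
\end{corollary}

Section~\ref{sec-notation} fixes notation and Section~\ref{sec-post} recalls
Post's theorem. Theorems~\ref{thm-betti} and~\ref{thm-kernel} are proved in
Section~\ref{sec-embed}, and Corollary~\ref{cor-zero} in
Section~\ref{sec-zero}.

\section{Notation and conventions}\label{sec-notation}

We write $L=\lamp$, with the usual generators $a$ of order $2$ and $t$ of
infinite order, and put $a_j=t^jat^{-j}$. The $a_j$ are commuting involutions,
and each element of $L$ is uniquely of the form $t^{-m}\prod_{j\in S}a_j$ with
$m\in\Z$ and $S\subset\Z$ finite.

The group ring $\Z[G]$ is a subset of $l^2(G)$ and acts on it by left
multiplication; $\ker T$ refers to this action. The adjoint $T^*$ of
$T\in\Z[G]$ is obtained by inverting the group elements. As an input to an
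algorithm, an element of $\Z[G]$ is an integer combination of words in a fixed
finite generating set. When $L\subset G$, we fix words representing $a$ and
$t$, so that elements of $\Z[L]$ can be used as inputs.

\section{Preliminaries on the Post correspondence problem}\label{sec-post}

A \emph{Post system} is a non-empty finite list of pairs $(u_i,v_i)$ of
non-empty words in the letters $1,2$. It is convenient to number the pairs by
$i=3,\dots,k$. A \emph{match} is a sequence $i_1,\dots,i_m$ with $m\ge1$ and
\[
 u_{i_1}\cdots u_{i_m}=v_{i_1}\cdots v_{i_m}.
\]

\begin{theorem}[Post \cite{Post}; see also {\cite[Section 5.2]{Sipser}}]
\label{thm-post}
No algorithm decides whether a given Post system has a match.
\end{theorem}

Let $|u|$ be the length of a word $u$, and let $[u]$ be the integer whose
base-$3$ expansion is $u$. As the digit $0$ is not used, $[u]$ determines $u$.
Put
\[
 A_i=\begin{pmatrix}3^{|u_i|}&0&[u_i]\\0&3^{|v_i|}&[v_i]\\0&0&1\end{pmatrix},
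 \qquad e=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\]
Since $[uw]=3^{|w|}[u]+[w]$, induction on $m$ gives
\begin{equation}\label{eq-product}
 A_{i_m}\cdots A_{i_1}e=
 \begin{pmatrix}[u_{i_1}\cdots u_{i_m}]\\ [v_{i_1}\cdots v_{i_m}]\\1\end{pmatrix}.
\end{equation}
So $i_1,\dots,i_m$ is a match exactly when the first two coordinates of this
vector agree.

\section{Embedding a Post system in a group ring}\label{sec-embed}

Let $X=\{\off,\on\}^{\Z}$ with the uniform product measure, and give $\Z$ the
counting measure. The formulas
\[
 (tf)(x,n)=f(x,n+1),\qquad (af)(x,n)=(-1)^{x_n}f(x,n)
\]
define a unitary action of $L$ on $L^2(X\times\Z)$, in which $a_j$ is
multiplication by $(-1)^{x_{n+j}}$. The element $t^{-m}\prod_{j\in S}a_j$
takes the indicator function of $X\times\{0\}$ to the function equal to
$\prod_{j\in S}(-1)^{x_j}$ on $X\times\{m\}$ and to zero elsewhere. As $m$ and
$S$ vary, these functions form the Fourier--Walsh orthonormal basis. Hence the
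action is the left regular representation, and we identify
\[
 l^2(L)=L^2(X\times\Z).
\]
A rational-valued function which vanishes for all but finitely many $n$, and
depends on finitely many coordinates of $x$, has a finite expansion in this
basis with rational coefficients. In other words, it lies in $\Q[L]$.

A \emph{local equation} is given by a number $r$, a set $P$ of binary words
$w_{-r}\dots w_r$, and integers $c_{-r},\dots,c_r$. A function $f\in l^2(L)$
\emph{solves} it if, for almost all $x$ and all $n$,
\[
 x_{n-r}\dots x_{n+r}\in P\quad\Longrightarrow\quad
 \sum_{j=-r}^r c_jf(x,n+j)=0.
\]

\begin{lemma}\label{lem-local}
From finitely many local equations one can compute an element $T=T^*\in\Z[L]$
whose kernel is the space of their common solutions.
\end{lemma}

\begin{proof}
To a local equation associate
\[
 E=\Bigl(\sum_{w\in P}\prod_{j=-r}^r\bigl(1+(-1)^{w_j}a_j\bigr)\Bigr)
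   \Bigl(\sum_{j=-r}^r c_jt^j\Bigr)\in\Z[L].
\]
The first factor multiplies by $2^{2r+1}$ where $x_{n-r}\dots x_{n+r}\in P$,
and by $0$ elsewhere. So $\ker E$ is the space of solutions. Let
$T=\sum E^*E$, summed over the given equations. Then
$\langle Tf,f\rangle=\sum\|Ef\|^2$, so $\ker T=\bigcap\ker E$.
\end{proof}

\begin{proposition}\label{prop-main}
From a Post system one can compute an element $T=T^*\in\Z[L]$ such that
\begin{enumerate}
\item[(i)] if there is no match, then $T$ is injective on $l^2(L)$;
\item[(ii)] if there is a match, then $T\xi=0$ for some non-zero
$\xi\in\Z[L]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $x\in X$ defines a labelled graph with vertex set $\Z$: for
$3\le i\le k$, draw an edge $n\to n+i$ with label $i$ whenever
\[
 x_n\dots x_{n+i+2}=\on\,\off^{i-1}\,\on\off\off .
\]
Edges join consecutive $\on$'s of $x$, so the components which contain an edge
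are directed paths. Call them \emph{chains}. At every vertex $n$ of a chain we
have $x_nx_{n+1}x_{n+2}=\on\off\off$, so the triples $\{n,n+1,n+2\}$ attached
to these vertices are pairwise disjoint. No edge passes over a block
$\off^k$, and almost every $x$ contains such blocks arbitrarily far out in
both directions. Thus for almost every $x$ all chains are finite.

For $f\in l^2(L)$, let $F(x,n)$ be the column vector with entries $f(x,n)$,
$f(x,n+1)$, $f(x,n+2)$. Impose the following conditions.
\begin{enumerate}
\item[(a)] If $n\to n+i$ is an edge, then $F(x,n+i)=A_iF(x,n)$.
\item[(b)] If $n$ is the first vertex of a chain, then $f(x,n)=f(x,n+1)=0$.
\item[(c)] If $n$ is the last vertex of a chain, then $f(x,n)=f(x,n+1)$.
\item[(d)] If none of $n-2$, $n-1$, $n$ is on a chain, then $f(x,n)=0$.
\end{enumerate}
The edges at a vertex $n$ are determined by $x_{n-k}\dots x_{n+k+2}$, so
(a)--(d) amount to finitely many explicit local equations with $r=k+2$. Let
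$T$ be the element which Lemma~\ref{lem-local} produces from them.

\smallskip
(i) Suppose that there is no match and that $Tf=0$. For almost every $x$,
conditions (a)--(d) hold and all chains are finite. Fix such an $x$ and a chain
$n_0\to\dots\to n_m$, with labels $i_1,\dots,i_m$. By (b), $F(x,n_0)=he$ for a
scalar $h$. By (a), \eqref{eq-product} and (c),
\[
 h\,[u_{i_1}\cdots u_{i_m}]=h\,[v_{i_1}\cdots v_{i_m}].
\]
The two words differ, so $h=0$. By (a), $F$ vanishes along the chain. This
holds for every chain, so (d) gives $f(x,\cdot)=0$. Hence $f=0$.

\smallskip
(ii) Suppose that $i_1,\dots,i_m$ is a match, and put $n_s=i_1+\dots+i_s$ for
$0\le s\le m$. Let $U$ be the cylinder set of those $x$ which contain the word
\[
 \off^k\;\on\,\off^{i_1-1}\;\on\,\off^{i_2-1}\cdots\on\,\off^{i_m-1}\;\on\,\off^k
\]
with its first $\on$ in position $0$. For $x\in U$, the path
$n_0\to\dots\to n_m$ is an entire chain, with labels $i_1,\dots,i_m$. Define
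$f$ on the triples attached to this chain by
\[
 F(x,n_s)=A_{i_s}\cdots A_{i_1}e\qquad(x\in U,\ 0\le s\le m),
\]
and let $f$ be zero everywhere else on $X\times\Z$. On this chain (a) and (b)
hold by definition, and (c) holds by \eqref{eq-product}. On every other chain
$F$ vanishes, because the triples are disjoint. Condition (d) holds by
definition. So $Tf=0$. Also $f\neq0$, since $f(x,2)=1$ for $x\in U$. Finally,
$f$ is integer-valued, vanishes for all but finitely many $n$, and depends on
finitely many coordinates of $x$. Thus $f\in\Q[L]$, and we obtain $\xi$ by
clearing denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kernel}]
Given a Post system, compute $T\in\Z[L]\subset\Z[G]$ as in
Proposition~\ref{prop-main}. Splitting $G$ into cosets $Lg$ shows that
$l^2(G)$, as a representation of $L$, is an orthogonal sum of copies of
$l^2(L)$. So $T$ is injective on $l^2(G)$ if and only if it is injective on
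$l^2(L)$, that is, if and only if there is no match. By
Theorem~\ref{thm-post}, this is undecidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-betti}]
We use the standard way of realizing a group ring element as a boundary map.
Let $G\supset L$ be finitely presented, and let $Y$ be the wedge of a finite
presentation complex of $G$ with a sphere $S^2$. Given a Post system, compute
$T=\sum_g m_g\,g$ as above. Attach a $3$-cell to $Y$ along
$\sum_g m_g\,(g\cdot[S^2])\in\pi_2(Y)$. The gluing map is explicit: it is a sum
of maps of degree $m_g$ to $S^2$, each joined to the base point by the loop
which spells a word for $g$.

The result is a finite $3$-dimensional complex with fundamental group $G$. In
its universal cover, the boundary map on $3$-chains is $\xi\mapsto\xi T$, with
values in the summand of the $2$-chains which belongs to $S^2$. There are no
$4$-cells, so the third $l^2$-Betti number is zero exactly when
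$\{\xi\in l^2(G):\xi T=0\}=\{0\}$. Since $T=T^*$, the involution
$\xi\mapsto\xi^*$ takes this space onto $\ker T$. So the third $l^2$-Betti
number is zero if and only if there is no match, and Theorem~\ref{thm-post}
applies again.
\end{proof}

\begin{remark}
All our results hold with $\ZZ_p\wr\ZZ$, $p\ge2$, in place of $\lamp$. Take
$X=(\Z/p)^{\Z}$, let $a$ multiply by $\exp(2\pi\sqrt{-1}\,x_n/p)$, and read
every non-zero coordinate of $x$ as the bit $\on$. Put
$N_j=1+a_j+\dots+a_j^{p-1}$, and replace $1+a_j$ and $1-a_j$ in
Lemma~\ref{lem-local} by $N_j$ and $p-N_j$. These act as $p$ times the
indicator functions of $x_{n+j}=0$ and $x_{n+j}\ne0$. Their products also
express the function $f$ from part (ii) as an element of the rational group
ring. Nothing else changes.
\end{remark}

\section{Zero-divisor problem for $\lamp$}\label{sec-zero}

\begin{proof}[Proof of Corollary~\ref{cor-zero}]
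Let $T$ be the element associated to a Post system. If there is a match, then
$T$ annihilates a non-zero element of $\Z[L]\subset\Z[G]$, by
Proposition~\ref{prop-main}(ii). If there is none, then $T$ is injective on
$l^2(G)$, and hence on $\Z[G]$, as in the proof of Theorem~\ref{thm-kernel}.
An algorithm for Zero-divisors-in-$\Z[G]$ would therefore contradict
Theorem~\ref{thm-post}.
\end{proof}

\end{document}
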